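\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}
\title[The Galois group of Waring's problem]{On the Terracini determinant, and the Galois group of Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a general complex form of degree $d$ in $n+1$ variables has finitely many shortest expressions as a sum of powers of linear forms. We show that the Galois group permuting these expressions is the full symmetric group. The main step is to factor the Jacobian determinant of the problem, which for $n\ge3$ is irreducible with two exceptions.
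\end{abstract}
\maketitle

The number of $d$-th powers needed to express a general form of degree $d$ is known by the theorem of Alexander and Hirschowitz \cite{AH}. When the parameter count is exact, the shortest expressions are the finitely many solutions of an enumerative problem going back to Sylvester and Hilbert. Galuppi and Mella \cite{GM} proved that the solution is unique only in the classical cases. The solutions have been counted for ternary septics and octics (cf.\ \cite{RS}), and a few further cases have been explored by numerical monodromy \cite{HOOS}. Like any enumerative problem, this one has a Galois group (cf.\ \cite{H,SY}), which decides whether it can be solved by radicals or broken into smaller problems. The theorem of \cite{GM} says when this group is trivial. Here we determine it for all degrees and all numbers of variables (Theorem 1). The proof depends on a description of the divisors along which double points fail to impose independent conditions (Theorem 2). Finding these divisors is a problem posed by Ballico, Brambilla and Fontanari \cite{BBF}, who solved it in the plane. We obtain the answer in every dimension for the degrees considered here (Corollary 4).

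We first fix notation. Let $W=\C^{n+1}$ and $V=S^dW$, and view $V^*$ as the space of forms of degree $d$ on $W$. A nonzero vector of $W$ also stands for a point of $\PP^n$. The Alexander--Hirschowitz theorem says that $k$ general double points impose $\min\{k(n+1),\binom{n+m}{n}\}$ conditions on forms of degree $m$, unless $m=2$ and $2\le k\le n$, or
\[(n,m,k)=(2,4,5),\ (3,4,9),\ (4,3,7),\ (4,4,14).\]
For $n\ge2$ and $d\ge3$, call $(n,d)$ \emph{perfect} if $h=\dim V/(n+1)$ is an integer and $(n,d)\ne(2,4),(4,3),(4,4)$. Then
\[\pi:W^h\to V,\qquad \pi(x)=x_1^d+\dots+x_h^d,\]
is dominant and generically finite. It factors through $Y=W^h/\Gamma$, where $\Gamma=\mu_d^h\rtimes S_h$. The degree $\nu$ of $Y\to V$ is the number of \emph{Waring decompositions} of a general form. The \emph{Galois group} $G\subset S_\nu$ is the monodromy group of $Y\to V$.

\begin{theorem}
For every perfect pair $(n,d)$ we have $G=S_\nu$.
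\end{theorem}

For $(2,5)$ and $(3,3)$ one has $\nu=1$ classically, as for binary forms of odd degree. We exclude these two pairs from now on.

To prove Theorem 1 we pass to the critical locus of $\pi$. The transpose of $d\pi_x$ is the Terracini map
\[M(x):V^*\to(W^*)^h,\qquad f\mapsto(df(x_1),\dots,df(x_h)).\]
Its determinant $J$ is $SL(W)$-invariant, of degree $(n+1)(d-1)$ in each $x_i$, and \emph{symmetric}, by which we mean invariant up to sign under $S_h$. Where $M(x)$ has corank one, let $f$ span $\ker M(x)$, let $v=(v_i)$ span $\ker d\pi_x$, and let $\Hess_i$ be the Hessian form of $f$ at $x_i$. Differentiating the determinant gives
\begin{equation}\label{dJ}
dJ_x=c\sum_i\Hess_i(v_i,\cdot),\qquad c\ne0.
\end{equation}
Call a component of $\{J=0\}$ \emph{ordinary} if, at its general point, $M$ has corank one, every $\Hess_i$ has rank $n$, and $dJ(v)\neq0$. Thus $f$ has ordinary nodes at the $x_i$, and $\pi$ has a simple fold.

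For $(n,d)=(2,8)$ and $(5,4)$ we have $h=\dim S^{d/2}W$. Then $J$ is divisible by the irreducible polynomial $\Theta=\det(x_1^{d/2},\dots,x_h^{d/2})$, because a doubled hypersurface of degree $d/2$ is singular everywhere. Put $J'=J/\Theta$ in these two cases, and $J'=J$ otherwise.

\begin{theorem}
Every component of $\{J'=0\}$ is ordinary; in particular $J$ is reduced. If $n\ge3$, then $J'$ is irreducible.
\end{theorem}

\begin{corollary}
For all forms with rational coefficients outside a thin set, $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ induces every permutation of the $\nu$ decompositions. If $\nu\ge5$, no decomposition of such a form is defined over a solvable extension of $\mathbb Q$.
\end{corollary}

\begin{proof}
Apply Hilbert's irreducibility theorem to Theorem 1.
\end{proof}

\begin{corollary}
Let $(n,d)\ne(3,3)$ be perfect, with $n\ge3$. The locus in $(\PP^n)^k$ where $k$ double points fail to have maximal rank in degree $d$ has a component of codimension one if and only if $k=h$. There is exactly one such component, except for $(5,4)$, where there are two.
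\end{corollary}

\begin{proof}
For $k=h$ this is Theorem 2. For $k<h$, the equation of such a component would be a factor of $J$ not involving $x_h$. For $k>h$, a general member of a divisor contains $h$ general points, and these already impose $\dim V$ conditions.
\end{proof}

\begin{remarks}
1. A fold forces $\nu\ge2$, so Theorem 2 contains the theorem of \cite{GM}, which is not used below. We do not compute $\nu$. For $n=2$ one has $\nu\ge(d-2)(d-4)/3\ge5$ (cf.\ \cite{HOOS}).

2. We dispose of intermediate covers by locating their ramification in codimension one through the Terracini map. Lopez and Ran \cite{LR} use this technique for the Stein factorization of the secant map. The specializations below are variants of those in \cite{AH,BO}. For $n=2$ the components of $\{J=0\}$ were found in \cite{BBF}, where the divisor $\Theta=0$ for $(5,4)$ also appears.
\end{remarks}

We will need the following observation twice.

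\begin{lemma}\label{sing}
Suppose that at a general point $x$ of a component of $\{J=0\}$ the corank is one and every $\Hess_i$ has rank $n$. Then the $x_i^d$ are independent, and $f$ has no singular points besides the $x_i$.
\end{lemma}

\begin{proof}
A relation among the $x_i^{d-1}$, multiplied by the vectors of $W$, would give corank at least $n+1$. So these powers are independent. Hence so are $y^d,x_1^d,\dots,x_h^d$ for any further point $y$, as one sees by applying a derivation that kills $y$ and no $x_i$. The nodes being isolated, the forms $f$ sweep out a cone of dimension $nh=\dim V-h$. By Bertini's theorem, its tangent vectors at a general $f$ vanish at all singular points of $f$. So there is no further singular point.
\end{proof}

\begin{proof}[Proof that Theorem 2 implies Theorem 1]
Let $D$ be an ordinary component and $B$ the hypersurface $\overline{\pi(D)}$. We first show that the local monodromy around $B$ is a transposition.

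Take $x\in D$ general and put $F=\pi(x)$. Then $f$ is conormal to $B$ at $F$. If $x'$ is another critical point over $F$, then $\operatorname{im}d\pi_{x'}=T_FB$, so $f$ is singular at each $x_i'$. Lemma \ref{sing} gives $x'\in\Gamma x$. Thus $Y\to V$ has just one ramification point over $F$, and it is simple.

It remains to see that $\pi$ is finite over a neighbourhood of $F$. If it is not, some coordinate function of $W^h$ has a pole along a divisor over $B$ in the normalization of $V$ in $\C(W^h)$. Choose a coordinate $\varphi$ with a pole of highest order, say a coordinate of $x_1$. Let $s$ be a local equation of $B$, and write $s=\xi^m$, where $\xi$ is a local equation of the divisor. Along a transversal arc $x(\xi)$ with $\pi(x(\xi))\to F$, the covectors
\[f_\xi=s\,d\log\varphi\in V^*\]
tend to a nonzero multiple of $f$. Pulling them back by $\pi$, we find
\[df_\xi(x_j(\xi))=0\quad(j\ge2),\qquad |df_\xi(x_1(\xi))|=O(|s|/|x_1(\xi)|).\]
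So in $\PP^n$ each $x_i(\xi)$ tends to a node of $f$. These points are distinct for $\xi\ne0$, and $f_\xi$ has at most one singular point near each node. Hence the limits are distinct for $i\ge2$.

If $x_1(\xi)$ tends to the remaining node, then the independence in Lemma \ref{sing} shows that all $x_i(\xi)$ are bounded, contrary to assumption. Otherwise $x_1(\xi)$ and, say, $x_2(\xi)$ tend to the same node. As the node is ordinary, their distance in $\PP^n$ is $O(|s|\,|x_1(\xi)|^{-d})$. Then $x_1(\xi)^d$ differs by $O(|s|)$ from a multiple of $x_2(\xi)^d$. So $F$ is a combination of the powers of only $h-1$ of the nodes, which is false. This proves our claim.

Let $G_0$ be the normal subgroup of $G$ generated by its transpositions. A transitive group generated by transpositions is the full symmetric group, so it suffices to show that $G_0$ is transitive. Its orbits are blocks for $G$ and define a field $K$ with $\C(V)\subset K\subset\C(Y)$. Let $Z$ be the normalization of $V$ in $K$. Then $\pi$ factors as
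\[W^h\longrightarrow Z\longrightarrow V,\]
and $Z\to V$ is unramified over the general point of every $B$ as above. There are only finitely many intermediate fields, so $K$ is stable under scaling, and $\C[Z]$ is a graded subring of $\C[W^h]$.

Let $\varphi\in\C[Z]$ be homogeneous, and consider its derivatives $\partial^\alpha\varphi$ with respect to linear coordinates on $V$. As functions on $W^h$, they are regular where $J\ne0$ and at the general point of every ordinary component. If $J=J'$ they are therefore polynomials. For large $|\alpha|$ they have negative degree, and so they vanish. Hence $\varphi\in\C[V]$, so that $Z=V$, as required.

For $(2,8)$ and $(5,4)$ we know only that $\partial^\alpha\varphi\in\C[W^h][\Theta^{-1}]$. Let $\ord$ denote the order along $x_h=0$. By symmetry, the same conclusion will follow once we show that $\ord\partial^\alpha\varphi\ge0$.

Fix a general $x'=(x_1,\dots,x_{h-1})$. Near $(x',0)$, the map $\pi$ embeds $\{x_h=0\}$ as a smooth germ $\Sigma$ of codimension $n+1$. The catalecticant determinant $C$ on $V$ satisfies $C\circ\pi=\Theta^2$. It vanishes on $\Sigma$, and its differential there is $q^2\neq0$, where $q=\Theta(x',\cdot)$. Choose analytic coordinates $(y,z_0,\dots,z_n)$ on $V$ with $z_0=C$ and $\Sigma=\{z=0\}$. Then $(y,x_h)$ are coordinates near $(x',0)$. The leading forms of the $z_j$ in $x_h$ are a basis $q^2,g_1,\dots,g_n$ of the forms singular at $x'$. They are algebraically independent because $J\neq0$.

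Call a holomorphic germ at $(x',0)$ \emph{admissible} if all its derivatives with respect to $(\Theta,z_1,\dots,z_n)$, with $y$ fixed, are holomorphic. Since $\Theta$ is a simple factor of $J$, the functions $(y,\Theta,z_1,\dots,z_n)$ are coordinates at a general point of $\Theta=0$. Elsewhere we can use $\partial/\partial\Theta=2\Theta\,\partial/\partial z_0$. So $\varphi$ is admissible, by Hartogs' theorem.

These derivations act on leading forms as the derivations with respect to $(q,g_1,\dots,g_n)$. By the degree argument above, the leading form of an admissible germ is a polynomial in $q,g_1,\dots,g_n$, with coefficients holomorphic in $y$. If the germ is invariant under $\mu_d$ acting on $x_h$, only even powers of $q$ occur. Subtracting leading terms in turn, we find that $\varphi$ agrees to arbitrarily high order with holomorphic functions of $(y,z)$. A constant vector field on $V$ lowers $\ord$ by at most $d$. Hence $\ord\partial^\alpha\varphi\ge0$.
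\end{proof}

The rest of the paper proves Theorem 2. We use three simple principles.

First, a factor of $J$ of degree $\kappa$ in every point is $SL(W)$-invariant. So for each coordinate $z$ on $W$ it is homogeneous in $z(x_1),\dots,z(x_h)$, of degree
\begin{equation}\label{weight}
\kappa h/(n+1).
\end{equation}

Second, suppose an irreducible factor has more than half the degree of $J$ in each of three points. Then it is symmetric, since any transposition fixes one of the three.

Third, consider the following open conditions on a point of $\{J=0\}$:
\begin{itemize}
\item[(N)] the corank is one and some $\Hess_i$ has rank $n$;
\item[(F)] the corank is one and some $\Hess_i(v_i,v_i)$ is nonzero.
\end{itemize}
A symmetric component is ordinary as soon as it has a point satisfying (N) and a point satisfying (F). Indeed, rescaling $x_i$ by $\lambda_i$ multiplies the $i$-th term of $dJ(v)$ by $\lambda_i^{-d}$, up to a common factor.

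Condition (F) can also be tested in a limit. Let $\tau:W\to\C^{n+1}$ be given by the forms singular at general points $x_1,\dots,x_{h-1}$. Its Jacobian is $J$, as a function of $x_h$. If (F) fails everywhere on a reduced component, then $v_h$ is tangent to that component by \eqref{dJ}, so $\tau$ contracts the corresponding hypersurface of $W$. By semicontinuity of fibre dimension, a limit of such maps $\tau$ is then nowhere quasi-finite on the limit hypersurface.

\case{The case $n=2$.}
Here $d\ge7$. At a general point $x$ of a component, some $h-1$ of the $x_i$ are general. They impose independent conditions in degree $d-2$, so all $h$ points do so in degree $d-1$. Let $k$ be the corank and let $f\in\ker M(x)$ be general.

Suppose $f$ is reduced. Then these forms $f$ sweep out a cone of dimension $2h-1+k$. Its tangent space lies in the $2h$-dimensional space $I$ of forms vanishing at the $x_i$. So $k=1$, and every $\dot f\in I$ is tangent. Since $d\dot f(x_i)=-\Hess_i(\dot x_i,\cdot)$ and $I$ generates the maximal ideal at $x_i$, each $\Hess_i$ has rank $2$. By Lemma \ref{sing}, a factor of $f$ of degree $a\le d/2$ would pass through $a(d-a)$ of the $x_i$. This would give $a(d-a)-1\le a(a+3)/2$, which is impossible. So $f$ is irreducible.

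By \eqref{dJ} the component is reduced. If $dJ(v)$ vanished on it, its image $B$ would have codimension two. Along the fibre over a general $F\in B$, the curve $f$ would then move in the pencil $(T_FB)^\perp$ with a moving node. By Bertini's theorem the node would trace a fixed component of the pencil, contradicting irreducibility. So the component is ordinary.

Suppose instead that $f=a^2b$, with $b$ reduced and $\deg a=m\ge1$. The exceptions to the Alexander--Hirschowitz theorem in the plane are double curves, so
\[h-1\le \frac{m(m+3)}2+\frac13\left(\binom{d-2m+2}{2}-1\right).\]
This says $m(4d-7m-3)\le4$, which forces $d=8$ and $m=4$. So we are on $\Theta=0$. Fifteen general double points of the smooth quartic $a=0$ impose independent conditions on its $30$-dimensional space of octics. Hence the corank is one, and not all $v_i$ are tangent to the quartic. By \eqref{dJ}, $\Theta$ is a simple factor of $J$.

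\medskip
In higher dimension we specialize so that some of the conditions become simple points, to which the next lemma applies.

\begin{lemma}\label{simple}
Let $\Lambda$ be a space of forms on $\PP^m$, $m\ge2$, of dimension $u\ge2$, whose general member is irreducible. Then the determinant of evaluation of $\Lambda$ at $x_1,\dots,x_u$ is irreducible. At its general zero the $x_i$ are general points of a general $g\in\Lambda$, and there is a relation $\sum c_i\operatorname{ev}_{x_i}=0$ on $\Lambda$, unique up to scale.

Let $\Lambda^+\supset\Lambda$ be a space of forms of dimension at most $2u+1$. With $g$ fixed, the functionals $\sum c_i\operatorname{ev}_{x_i}$ so obtained are dense in $(\Lambda^+/\Lambda)^*$.
\end{lemma}

\begin{proof}
The variety of tuples $(g,x_1,\dots,x_u)$ with $g(x_i)=0$ is a complete intersection. It is equidimensional over $\PP\Lambda$ with irreducible general fibre, so it is irreducible. The hypersurface $g=0$ spans the hyperplane $g^\perp$, both in $\Lambda^*$ and in $(\Lambda^+)^*$. So any $u-1$ of the $x_i$ determine $g$. It follows that the determinant is reduced and that all $c_i\ne0$.

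Curves are never secant defective and $\dim g^\perp\le2u$. Hence $(c_i,x_i)\mapsto\sum c_i\operatorname{ev}_{x_i}$, with the $x_i$ on $g=0$, is a submersion to $g^\perp\subset(\Lambda^+)^*$ at our point. This gives the last assertion.
\end{proof}

For $n\ge3$ and $d\ge4$, define $u,\epsilon,r$ by
\[\binom{n+d-1}{d}=nu+\epsilon,\quad0\le\epsilon<n,\qquad r=h-u-\epsilon.\]
The smallest cases are as follows.
\[\begin{array}{c|ccccccc}
(n,d)&(3,5)&(3,6)&(4,6)&(5,4)&(6,4)&(8,4)&(10,4)\\\hline
u&7&9&21&14&21&41&71\\
\epsilon&0&1&0&0&0&2&5\\
r&7&11&21&7&9&12&15
\end{array}\]
We claim:
\begin{itemize}
\item[(a)] $u-\epsilon\ge2(n+1)$, except for $(3,5)$;
\item[(b)] no nonzero form of degree $d-2$ is singular at $r-1$ general points;
\item[(c)] $\binom r2>(n+1)(d-2)$ and $(n+1)r>h$.
\end{itemize}
In the table these are immediate. Outside it $u\ge3n+1$, which gives (a). For (b) with $d=4$ we have $n\ge12$ and $r\ge(n+2)(n+3)/8-n+1\ge n+2$. For $d\ge5$ we have
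\[(n+1)r-\binom{n+d-2}{n}\ge\frac{(n-1)(d-1)}{nd}\binom{n+d-2}{n-1}-n(n-1)\ge n+1.\]
Now (b) gives $r\ge n+2$ and $r>2(d-2)$, hence the first half of (c). The second half follows from $2r>h-u\ge h(d-1)/(n+d)$ and $(n-1)(d-3)\ge4$.

Fix a hyperplane $H=\{z=0\}$, points $x_1,\dots,x_u,y_1,\dots,y_\epsilon\in H$ and points $p_1,\dots,p_r\in\PP^n$. On forms $g$ of degree $d-1$, the conditions
\[g(x_i)=0,\qquad d(g|_H)(y_j)=0,\qquad dg(p_l)=0\]
form a square system. Let $J_2$ be its determinant, and let $\Lambda$ be the space defined by the last two sets of conditions.

\begin{lemma}\label{residual}
For general $y$ and $p$, the space $\Lambda$ has dimension $u$. Its general member has ordinary nodes at the $p_l$ and is irreducible on $H$. Moreover $J_2$ is the product of an irreducible polynomial $P_2$ and a polynomial in the $y_j$ alone.
\end{lemma}

\begin{proof}
We use the following known result (\cite{Ba}, \cite[\S4]{Me} and \cite[Thm.~1.4]{CC}; cf.\ the introduction of \cite{COV}). For $n\ge3$, the general hypersurface of degree $m$ singular at $k$ general points has ordinary nodes there and no other singularities, in each of these ranges:
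\begin{itemize}
\item $m\ge4$, $k(n+1)<\binom{n+m}{n}$ and $(n,m,k)\neq(3,4,8)$;
\item $m=3$, $n\ge5$ and $k<(n+1)(n+2)/6+1$.
\end{itemize}
As $\epsilon<n$, the $k=r+\epsilon$ points $y_j,p_l$ are general in $\PP^n$. The result applies with $m=d-1$, since for $d=4$ we have $k<(n+2)(n+3)/8+1$.

So $\dim\Lambda=u$, and $\Lambda$ contains a form $g$ whose only singularities are these $k$ nodes. If $n=3$, then $\epsilon\le1$ and $g|_H$ is irreducible by Bertini's theorem. If $n\ge4$ and $g=ab+zc$, then $g$ is singular on the scheme $a=b=c=z=0$. For $n\ge5$ this is infinite. For $n=4$ it gives at least four nodes on $H$, whereas $\epsilon\le3$. So $g|_H$ is irreducible.

By (b), $\Lambda$ restricts injectively to $H$. By Lemma \ref{simple}, only one irreducible factor of $J_2$ involves the $x_i$, and it is simple. Suppose another factor involves some $p_l$. At its general zero $r-1$ of the $p_l$ are general, so restriction to $H$ is still injective. Hence the conditions defining $\Lambda$ are dependent there. Thus $k$ double points are dependent in degree $d-1$ along some irreducible divisor $P=0$ in $(\PP^n)^k$. Being invariant, $P$ involves at least $n+1$ of the points.

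Now $k+1$ general double points are independent. So all the $S_{k+1}$-conjugates of $P$ divide a nonzero minor of degree $(n+1)(d-2)$ in each point. Unless $P$ has the same degree $\kappa>0$ in all $k$ points, at least $\binom k2$ conjugates involve a given point, contradicting (c). If it does have equal degrees, then by (a) we may repeat the count with $k+2$ points and reach the same contradiction. This leaves only $(3,5)$, where we would need $7\kappa\le12$ and $4\mid7\kappa$.
\end{proof}

\case{The case $n\ge3$, $d\ge4$, $(n,d)\ne(5,4)$.}
Choose $e\in W$ with $z(e)=1$, and evaluate $M$ at the points $x_i$, $y_j+se$, $p_l$. Write forms of degree $d$ as $f=s^2f'+zg$ with $\partial_ef'=0$. At $y_j+se$, use as rows the derivatives along $H$ divided by $s$, together with $(f-s\,\partial_ef)/s^2$. As $s\to0$ the matrix tends to a block triangular matrix $M_0$, with rows
\[df'(x_i),\quad f'(y_j)-\partial_eg(y_j);\qquad g(x_i),\quad d(g|_H)(y_j),\quad d(zg)(p_l).\]
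The determinant $J_1(x,y)$ of the first block is nonzero, by the Alexander--Hirschowitz theorem on $H$. So the initial coefficient of $J$ in $s$ is, up to a constant,
\[J_1\,J_2\,\prod_lz(p_l)^{n+1}.\]

Let $P$ be the irreducible factor of $J$ whose initial coefficient is divisible by $P_2$. It has degree at least $(n+1)(d-2)$ in each $p_l$, so it is symmetric. Then $J/P$ has the same degree $\kappa$ in all points, and its initial coefficient is divisible by $\prod z(p_l)^\kappa$. By \eqref{weight}, $\kappa r\le\kappa h/(n+1)$. So $\kappa=0$ by (c), and $J$ is irreducible.

At a general zero of $P_2$ the matrix $M_0$ has corank one. This zero is a limit of zeros of $J$, along which $f\to zg$ with $g$ general in $\Lambda$. This gives (N). Now let $\Lambda^+$ be obtained from $\Lambda$ by dropping the conditions at $p_r$. It has dimension $u+n+1\le2u+1$, and it restricts injectively to $H$ by (b). On $\Lambda^+$, the relation among the rows of $M_0$ reads
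\[\sum c_ig'(x_i)+d(zg')(p_r)\,v_r=0.\]
By Lemma \ref{simple}, $v_r$ can be made general while $g$ and $p_r$ stay fixed. This gives (F).

\case{The case $(5,4)$.}
Here $J_1=0$, and we specialize further. Take $p_1,\dots,p_6$ as coordinate points, with coordinates $X_1,\dots,X_6$ and $z=\sum X_i$. Let $q$ be a general quadric through them, and put $Q=\{q=z=0\}$. Take three points $a,b,c$ on a general line $\ell\subset Q$, and eleven general points of $Q$. The line and the eleven points are then general in $H$.

We claim that the only quartic on $H$ singular at these fourteen points is $q^2$. Any such quartic contains $\ell$. Restrict it to $Q$, and specialize eight of the eleven points to a general hyperplane section $S$ of $Q$. The only quartic section of $S$ singular at these eight points is twice the elliptic curve through them, and this curve misses $\ell\cap S$. So our section vanishes on $S$.

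The residual cubic section is singular at $a,b,c$ and at three general points of $Q$. These impose $22$ conditions, as one sees by taking five of them as coordinate points of $H$. So they leave a space of dimension $8$. No member of it contains $S$, since a quadric tangent to $Q$ at those five points is $Q$ itself. Hence no member contains the eight points. So the quartic is $q$ times a quadric through all fourteen points, and the claim follows.

Let $\mathcal S$ be the $16$-dimensional space of cubics that vanish on $\ell$ and involve only squarefree monomials. Let $\mathcal S'\subset\mathcal S$ be the $5$-dimensional subspace vanishing at the eleven points. Replace $c$ by $c+se$ and let $s\to0$. For a limit $f$ of quartics singular at our twenty points, the cubic $\partial_ef|_\ell$ vanishes at $a$ and $b$ and doubly at $c$, so it is zero. The limit of $\tau$ is therefore given by
\[\langle q^2\rangle\oplus z\mathcal S'.\]
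Its Jacobian is $z^4qR$ with $\deg R=12$. By Euler's identity, $R|_H$ is a constant multiple of $q\Delta$, where $\Delta$ is the Jacobian of $\mathcal S'|_H$ and has degree $10$.

Next we show that $\Delta$ is irreducible over the function field of the other points. For each triple $I$ of indices, let $\lambda_I$ be the linear form in those three variables that vanishes on $\ell$. The cubics $\lambda_IX_iX_j$ with $i,j\notin I$ lie in $\mathcal S$, and they recover the ratios of the three coordinates outside $I$. The hyperplanes $X_i=0$ and $\lambda_I=0$ of $H$ are distinct. At a point lying on at most one of them, we recover in this way the ratios of five of the coordinates. So $\mathcal S$ immerses $H$ outside codimension two.

The members of $\mathcal S|_H$ singular at a general point thus form a space of dimension $11$, too large to be composed with a pencil. It has no fixed component either. Such a component would be a hyperplane, and the base points $p_i-p_j$ off any hyperplane span $H$, so they lie on at most $10$ independent quadrics. By Bertini's theorem Lemma \ref{simple} applies, and with the immersion just proved it shows that $\Delta$ is irreducible.

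Let $P$ be the irreducible factor of $J$ that gives rise to $\Delta$. It has degree at least $10$, out of $18$, in the last point $p_7$. So it is preserved by the stabilizer of $p_7$ in $S_{21}$. It must be symmetric, for otherwise its $21$ conjugates would all involve $p_7$. Let $\kappa$ be the degree of $P'=J/(\Theta P)$ in each point. The initial coefficient of $P'$ is exactly divisible by $\prod_{l=1}^7z(p_l)^m$, where $m=\kappa$ or $m=\kappa-2$. By \eqref{weight}, $\kappa$ is even and $m\le\kappa/2$. So $\kappa$ is $0$, $2$ or $4$.

If $\kappa=4$, then $m=\kappa/2$. So $P'|_{s=0}$ is $\prod z(p_l)^2$ times a nonzero polynomial independent of the coordinates $z(p_l)$. This polynomial is invariant under the transvections fixing $H$. Hence it is independent of the $p_l$, although it has degree $2$ in each. So $\kappa\ne4$.

If $\kappa=2$, then $P'$ is a multilinear invariant of $21$ elements of $S^2W$. The invariants of one quadric have degree divisible by $6$, so $P'$ must be alternating, that is, a multiple of $\Theta$. Then $q$ divides $R$, which means that $\mathcal S'$ is not generically finite on the fourfold $q=0$. But $\mathcal S$ is birational on this fourfold. Also the image of $Q$ spans $\PP^{15}$, because the base points $p_i-p_j$ lie off $Q$ and span $H$. The vertex of a fourfold is a linear space. So eleven successive projections from general points of $Q$ are all generically finite on our fourfold, a contradiction. Hence $\kappa=0$ and $J'=P$.

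For (F), rescale $z$ so that the system tends to $\langle(q|_H)^2\rangle\oplus z(\mathcal S'|_H)$. The image of $H$ in $\PP^{15}$ is not linear. So a general member of $\mathcal S|_H$ singular at a general point has nonzero Hessian there. By the last part of Lemma \ref{simple}, the map given by $\mathcal S'|_H$ has a fold along $\Delta=0$. The limit of $\tau$ is therefore quasi-finite at a general point of $\Delta=0$, and (F) follows.

For (N), take fourteen general points of $H$ instead. The quartics singular at them and at $p_1,\dots,p_6$ form a space $\langle q^2,zg_1,\dots,zg_6\rangle$. The Jacobian of the $g_i$ is the irreducible polynomial $J_2$ of Lemma \ref{residual}, of degree $12$ in $p_7$. Cramer's rule gives
\[z^2J_2\,dq=\sum R_i\,d(zg_i),\qquad\deg R_i=12.\]
If $M$ had corank at least two along $J_2=0$, each $R_i$ would be a constant multiple of $J_2$. Then $z^2dq$ would be closed, which it is not. So at a general zero of $J_2$ the corank is one, and $f=zg$ has ordinary nodes at the $p_l$.

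\case{The case $d=3$.}
Now $n\ge6$, $n\not\equiv2\pmod3$ and $h=(n+2)(n+3)/6$. As in \cite{BO}, we place $h'=h-n-1$ of the points on a subspace $L$ of codimension three. The others will be the coordinate points $e_0,\dots,e_n$. We write $X_0,\dots,X_n$ for the coordinates.

We choose $L$ as follows. Let $T=\operatorname{diag}(t_0,\dots,t_n)$ with distinct nonzero $t_j$, and let $\sigma=\sum X_j$. Let $U_m$ be the space of polynomials in $t$ of degree at most $m$. Identify $U_n$ with $W$ by
\[X_j(g)=g(t_j)\Big/\prod_{i\ne j}(t_j-t_i).\]
Then $\ker\sigma=U_{n-1}$, and on this subspace $T$ is multiplication by $t$. Put $L=U_{n-3}$.

The cubics singular at all $e_j$ are the $\Omega(X,TX,T^2X)$ with $\Omega\in\bigwedge^3W^*$. The vectors $g\wedge tg\wedge t^2g$, $g\in L$, span $\bigwedge^3U_{n-1}$, since every alternating polynomial in three variables is the Vandermonde determinant times a symmetric one. So restriction of these cubics to $L$ is surjective, and its kernel consists of the cubics $f_\omega$ given by $\Omega=\sigma\wedge\omega$, with $\omega\in\bigwedge^2U_{n-1}^*$. For $g\in L$,
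\begin{equation}\label{normal}
df_\omega(g)\,w=\sigma(w)\,\omega(tg,t^2g)-\sigma(Tw)\,\omega(g,t^2g)+\sigma(T^2w)\,\omega(g,tg).
\end{equation}
In the same way, $q(y)=\omega(y,ty)$ identifies the forms $\omega$ with the quadrics $q$ on $U_{n-2}$. Then $f_\omega$ is singular at $g$ exactly when $q$ contains the line $gU_1$. Writing $J^{(n)}$ for $J$, we get, up to a constant,
\begin{equation}\label{split}
J^{(n)}(g_1,\dots,g_{h'},e_0,\dots,e_n)=J^{(n-3)}(g_1,\dots,g_{h'})\,K_n(g_1,\dots,g_{h'}).
\end{equation}
Here $K_n$ is the determinant expressing that the $h'$ lines $g_kU_1$ lie on a quadric. It has degree $6$ in each $g_k$.

The right side of \eqref{split} is an $SL_2$-invariant of the binary forms $g_k$, and so is each of its factors when it is nonzero. Applying $-1\in SL_2$ to five binary cubics, we see that
\begin{equation}\label{parity}
\text{every factor of $J^{(3)}K_6$ has even total degree.}
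\end{equation}

\begin{lemma}\label{K}
We have $K_n\ne0$. On some component of $\{K_n=0\}$, the general point has corank one and its solution $\omega$ is general. For $n\ge9$, the last $n-2$ arguments can be fixed so that $K_n$ restricts to $K_{n-3}$. For $n=6$, some zero of $J$ satisfies \textup{(F)}.
\end{lemma}

\begin{proof}
Say that a zero of $K_n$ of corank one is \emph{transverse} at $g_k$ if the three quadrics in $g$ appearing in \eqref{normal} have independent differentials at $g_k$. If it is transverse at every $g_k$, then all nearby $\omega$ occur at nearby zeros.

It suffices to find an irreducible factor of total degree greater than $6$ with a zero transverse at one $g_k$. Indeed, such a factor has fewer than $h'$ conjugates under $S_{h'}$. So it is preserved by the alternating group, and its general zero is transverse at every $g_k$.

Let $n=6$. Put $g=1+2t+2t^2+2t^3$ and $g_k(t)=g(\zeta^kt)$, where $\zeta$ is a primitive fifth root of unity. The coefficients of $(a+bt)g$ are
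\[(y_0,\dots,y_4)=(a,\ 2a+b,\ 2a+2b,\ 2a+2b,\ 2b).\]
The linear system for $q$ splits into five blocks, according to the class of $i+j$ modulo $5$ for the monomials $y_iy_j$. In each nonzero class, two of the three monomials span the quadratic multiples of $a+b$, and the third is not such a multiple. In the zero class there is one relation,
\[q=y_2y_3-2y_1y_4-4y_0^2.\]
So the corank is one. At $\sum\gamma_it^i$, the three quadrics are
\[\gamma_2\gamma_3-4\gamma_0^2,\qquad\gamma_2^2-\gamma_1\gamma_3,\qquad\gamma_1\gamma_2-2\gamma_0\gamma_3.\]
Their differentials are independent at $g$, hence at every $g_k$. Therefore $dK_6\ne0$ at this point. The unique factor $K_6'$ through it is preserved by a $5$-cycle. By \eqref{parity} it has degree at least $2$ in each argument, as required.

The five points $g_k$ are in linearly general position, so $J^{(3)}\ne0$ there and $M$ has corank one. The functional ``coefficient of $ab$ minus twice the coefficient of $b^2$'' kills the zero class. By \eqref{normal}, the component $w_k$ of $v$ at $g_k$ may therefore be normalized to have $\sigma(Tw_k)=\zeta^k$ and $\sigma(w_k)=2\zeta^{2k}$. Let $v_0$ be the component at $e_0$. Applying the relation $v$ to the cubics $X_0X_j\,\sigma((T-t_j)X)$, we find that modulo $e_0$ the vector $(T-t_0)v_0$ is a nonzero multiple of
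\[\sum_k\zeta^kg_k(t_0)(1-2\zeta^kt)g_k(t)=-20\,(t^4+t_0t^3+t_0^2t^2).\]
The Hessian of $f_\omega$ at $e_0$ is proportional to $\Omega(e_0,(T-t_0)X,(T-t_0)^2X)$. So its value on $v_0$ is a nonzero multiple of $q(t^4+t_0t^3+t_0^2t^2)=t_0^3$. This is (F).

Let $n=7$, and put $g_1,\dots,g_4$ in $U_3$. Restricting $q$ to $U_4$ splits $K_7$ into two factors. The first is the determinant for quadrics on $U_4$ through four lines and the three points $g_5,g_6,g_7$. It becomes a multiple of $K_6$ when the three points are placed on a fifth line $gU_1$. The second factor involves only $g_5,g_6,g_7$. It is nonzero, because three general lines $gU_1$ span $U_5$, as is seen from $g=1,t^2,t^4$. So $K_6'$ gives rise to a factor of $K_7$ of total degree at least $8$, with a zero transverse at $g_1$.

Let $n\ge9$. Label $n-2$ of the coordinates by $i\in\Z/(n-2)$ and the other three by $\xi\in\Z/3$. The vectors supported on the first set reproduce our construction for $n-3$. Extend $\omega$ to a skew matrix $(c_{ij})$, which is unique up to adding $(a_j-a_i)$. A set $I$ of four indices supports a unique point of $L$. Singularity of $f_\omega$ there means that $c_{ij}+c_{jk}+c_{ki}=0$ for all triples in $I$.

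Choose signs $\eta_i$ with sum $3$ or $6$, and $\chi_i\in\Z/3$ with $\chi_i-\chi_{i-1}=\eta_i$. Fix the $n-2$ points supported on
\[I_i=\{i,i+1\}\cup\{\xi:\xi\ne\chi_i\}.\]
Suppose $\omega$ satisfies these conditions and vanishes on the first set of coordinates. We may take $c_{ij}=0$ on that set, and $c_{\xi,\xi+1}=\delta$ independent of $\xi$. Put $\xi_i=\chi_i+\eta_i$. The conditions give
\[c_{i+1,\xi_{i+1}}-c_{i,\xi_i}=\delta(\eta_i+\eta_{i+1})/2.\]
Summing over $i$ gives $\delta=0$. Then all the $c_{i\xi}$ are equal, so $\omega=0$. Hence $K_n$ restricts to a nonzero multiple of $K_{n-3}$, with the same corank. The factor found for $n-3$ now gives rise to the required factor for $n$.
\end{proof}

The Hessian of a general $f_\omega$ at $e_0$ is a general quadric in $X_1,\dots,X_n$ without square terms, so it has rank $n$. Thus (N) holds whenever the component in Lemma \ref{K} is not contained in $\{J^{(n-3)}=0\}$. We have seen that this is so for $n=6$.

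For $n=6,7$, so that $h=12,15$, we claim that every irreducible factor $P$ of $J$ is preserved by $A_h$. Otherwise $P$ has at least $h$ conjugates, so its total degree is at most $2n+2$. Its total degree is at least $n+1$, so it has at most $2h$ conjugates, and its stabilizer contains some $A_{h-1}$. Then $P$ is multilinear in those $h-1>n+1$ vectors and invariant under their even permutations. So it is the polarization of an invariant of two vectors, which is zero. This proves the claim.

As $h$ is prime to $n+1$, \eqref{weight} shows that a proper factor has degree $n+1$ in every point. For $n=6$ this contradicts \eqref{parity}, and that case is complete.

For $n=7$ we have $J^{(4)}=0$, so we use another configuration. Identify $\{1,\dots,7\}$ with the Fano plane. Take the points $e_0,\dots,e_7$ and, for each line $\lambda=\{i,j,k\}$, a point $b_\lambda\in\langle e_0,e_i,e_j,e_k\rangle$. On squarefree cubics $M$ is block triangular. Each line contributes a block of determinant $(X_0X_iX_jX_k)^2$, up to a constant. The last block pairs the $28$ monomials of noncollinear triples with the $28$ derivatives $\partial_l$ at $b_\lambda$, $l\notin\lambda\cup\{0\}$.

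Let $b_\lambda$ vary for one line $\lambda$, and give the other six points the standard position $e_0+\sum_{i\in\lambda'}e_i$. Their $24$ equations in the last block have the following four solutions. Three are of the form
\[X_iX_j(X_a+X_{a'}-X_b-X_{b'}),\]
where $\{k,a,a'\}$ and $\{k,b,b'\}$ are the other lines through $k$. The fourth has coefficient $(-2)^{m-1}$ on each noncollinear triple with $m$ points off $\lambda$. Put $E=X_iX_j+X_iX_k+X_jX_k$. The derivatives of these solutions at $b_\lambda$ are four independent constant vectors multiplied by $X_iX_j$, $X_iX_k$, $X_jX_k$ and $E$. Applied to each $\lambda$, this shows that the last block is surjective in standard position. It follows that, up to a nonzero constant,
\[J=X_0^2(X_iX_jX_k)^4E\]
as a function of $b_\lambda$.

A proper factor is preserved by the collineations of the Fano plane. So it would restrict to $X_0^a(X_iX_jX_k)^bE^c$, with $a+3b+2c=8$, with $c\le1$, and with $a$ independent of $\lambda$. By \eqref{weight}, $8+7a=15$. Then $3b+2c=7$, which is impossible. So $J$ is irreducible.

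To check (N) and (F), put all $b_\lambda$ in standard position and omit $e_0$. A cubic singular at $e_1,\dots,e_7$ has the form
\[\alpha X_0^3+X_0^2\sum\beta_iX_i+X_0\sum\gamma_{ij}X_iX_j+\sum c_{ijk}X_iX_jX_k.\]
Since $J\ne0$ in standard position, those also singular at the $b_\lambda$ are parametrized by $(\alpha,\beta_i)$. If $\alpha=\sum\beta_i=0$, put $\beta_\lambda=\sum_{i\in\lambda}\beta_i$. The conditions then give
\[\gamma_{ij}=-\beta_i-\beta_j,\qquad c_\lambda=\beta_\lambda,\qquad\sum_{\{i,j\}\subset\lambda}c_{ijl}=2\beta_l+\beta_\lambda\quad(l\notin\lambda).\]
Let $\rho=3+\sqrt2$ and $o=(\rho,1,\dots,1)$. These cubics vanish at $o$, and there $\partial_l$ takes the value $(\rho^2-5\rho+8)\beta_l=(\rho+1)\beta_l$.

The system also contains the cubic $\phi$ with
\[\alpha=6-\rho,\quad\beta_i=-3,\quad\gamma_{ij}=\rho,\quad c_\lambda=3-2\rho,\quad c_{ijk}=1-\rho\ \text{ otherwise}.\]
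It is a cone with vertex $o$, and its conjugate over $\mathbb Q$ does not vanish at $o$. Dilating about $o$, we obtain in the limit the system
\[\langle1,y_2,\dots,y_7,\phi(y)\rangle.\]
Here $y_1,\dots,y_7$ are affine coordinates centred at $o$, and $\partial/\partial y_1$ is the direction of $e_0$. As $\alpha\ne0$, this system gives a finite map of $\C^7$, ramified along $\partial_1\phi=0$. This proves (F).

For (N) we need a point where $\partial_1\phi=0$ and $\det\Hess\phi\ne0$. In the variables $X_2,\dots,X_7$, the Hessian of $\phi$ at $e_1$ has eigenvalues $-\rho^2$, $1$ and $2\rho-3$. So $e_1$ is an ordinary node of the cubic $\phi=0$ in $\PP^6$. At this node, $\partial_1\phi=0$ is smooth. On the other hand, the tangent cone of $\det\Hess\phi=0$ there is the quadric of the node, which has rank $6$ and contains no hyperplane. So the required point exists, and the case $n=7$ is complete.

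Finally let $n\ge9$, and assume the theorem for $n-3$. Then $J^{(n-3)}$ is irreducible, of degree $2n-4>n+1$ in each point, and it does not divide $K_n$. By \eqref{split}, the irreducible factor of $J^{(n)}$ giving rise to it is symmetric, and the complementary factor has degree $\kappa\le6$ in every point. Since $6h\equiv2\pmod{n+1}$, \eqref{weight} gives $(n+1)\mid2\kappa$. So either $\kappa=0$, or $n=9$ and $\kappa=5$. In the latter case Lemma \ref{K} would give a factor of $K_6$ of total degree $25$, contradicting \eqref{parity}. Hence $J^{(n)}$ is irreducible.

Condition (N) follows from Lemma \ref{K}, as noted above. At a general zero of $J^{(n-3)}$ in \eqref{split} the corank is one, and $v$ and $f|_L$ are those of the problem on $L$. So (F) is inherited from $n-3$. This completes the proof of Theorem 2.\qed

\begin{example}
A general ternary septic has $5$ decompositions and a general ternary octic has $16$ (cf.\ \cite{RS}). By Theorem 1 their Galois groups are $S_5$ and $S_{16}$. For quintics in four variables and cubics in seven variables, the numerical computations of \cite{HOOS} find $101$ and $98$ decompositions. The two excluded pairs show how Theorem 2 can fail. For $(2,5)$, $J$ is the product of the seven determinants expressing that six of the points lie on a conic. For $(3,3)$, it is the square of the product of the five determinants expressing that four of the points are coplanar. In both cases $\pi$ contracts every component of $\{J=0\}$, in agreement with the uniqueness theorems of Hilbert and Sylvester.
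\end{example}

\end{document}
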